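\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\sP}{\mathsf P}
\newcommand{\sV}{\mathsf V}
\newcommand{\sC}{\mathsf C}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1.}}

\begin{document}
\title{Internally $4$-connected graphs with no $K_{3,4}$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the internally $4$-connected graphs with no $K_{3,4}$ minor and deduce an explicit construction of all graphs with no $K_{3,4}$ minor. The non-projective-planar building blocks are subgraphs of members of four infinite families or of six further graphs. This extends Lo's characterization of the $4$-connected case, and also corrects it, since one graph is missing there. As a consequence, every $3$-connected graph with no $K_{3,4}$ minor embeds in the Klein bottle, and it embeds in the torus unless it has one of two specific minors.
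\end{abstract}

\maketitle
\sloppy

\section{Introduction}

Exact descriptions of the graphs that exclude a given minor go back to Wagner's theorem on $K_5$~\cite{Wagner}. They are known for only a few small graphs, among them the cube~\cite{Maharry}, the octahedron~\cite{Ding}, the Wagner graph~\cite{MR} and $K_{2,4}$~\cite{EMOT}. The graphs $K_{3,t}$ are of particular interest because of their connection with embeddings in surfaces, and $K_{3,4}$ is the first of them that planarity does not account for.

Maharry and Slilaty~\cite{MS,MS2} described the projective-planar graphs with no $K_{3,4}$ minor by means of \emph{patch graphs}. Building on~\cite{Lo25}, Lo~\cite[Theorem~1.2]{Lo26} stated that the $4$-connected non-projective-planar graphs with no $K_{3,4}$ minor are exactly the \emph{oloidal graphs}, and derived that all $4$-connected graphs with no $K_{3,4}$ minor are toroidal. He also reduced the general problem to graphs obtained from a $4$-connected graph by attaching vertices of degree three to some of its triangles~\cite[Proposition~5.5]{Lo26}. That reduction requires the resulting graph to have no $K_{3,4}$ minor, and it leaves open which sets of triangles are allowed.

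Our main theorem replaces $4$-connectivity by internal $4$-connectivity, which is what is needed to remove this implicit condition. The \emph{basic graphs}, defined in Section~\ref{sec:basic}, consist of four infinite families $\cD_{m,n},\cE_m,\cM_m,\cN_m$ and six graphs $\cF,\cL,\cU,\cU',\cA,\cA'$.

\begin{theorem}\label{thm:main}
An internally $4$-connected graph $G$ has no $K_{3,4}$ minor if and only if one of the following holds:
\begin{itemize}
\item $G$ is planar.
\item $G$ is a subgraph of a patch graph.
\item $G$ is isomorphic to $K_6$.
\item $G$ is a subgraph of a basic graph.
\end{itemize}
\end{theorem}

The new graphs cannot be read off from the $4$-connected case. For instance, $\cM_m$ and $\cN_m$ with $m\ge2$ are not minors of any $4$-connected graph without a $K_{3,4}$ minor (see the remark after Lemma~\ref{lem:cut}).

To \emph{inflate} a vertex of degree three is to delete it and identify its neighbors with three vertices on the outer face of a plane graph. With this operation we obtain a description that needs no connectivity hypothesis and no side condition.

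\begin{theorem}\label{thm:all}
A graph has no $K_{3,4}$ minor if and only if it is a subgraph of a graph built by clique sums of order at most two from graphs of the following kinds:
\begin{itemize}
\item planar graphs;
\item graphs obtained by repeated inflations from a subgraph of a patch graph, of $K_6$, or of a basic graph.
\end{itemize}
\end{theorem}

Two of the basic graphs play a special role. The graph $\cA$ consists of disjoint copies of $K_5$ and $K_4$ joined by a matching of four edges. The graph $\cA'$ consists of disjoint copies of $K_{3,3}$ and $K_4$ joined by a matching of four edges that covers two vertices in each class of $K_{3,3}$. The graph $\cA$ is $4$-connected and has no $K_{3,4}$ minor, but it is neither oloidal nor toroidal. It is therefore a counterexample to Theorems~1.2 and~1.5 of~\cite{Lo26} as stated there. We show that it is the only one.

\begin{theorem}\label{thm:four}
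A $4$-connected non-projective-planar graph has no $K_{3,4}$ minor if and only if it is oloidal or isomorphic to $\cA$.
\end{theorem}

The embedding theorem, once corrected, extends to $3$-connected graphs.

\begin{theorem}\label{thm:emb}
Every $3$-connected graph with no $K_{3,4}$ minor embeds in the Klein bottle. It embeds in the torus if and only if it has neither $\cA$ nor $\cA'$ as a minor.
\end{theorem}

The connectivity cannot be lowered further, since $2$-clique sums of copies of $K_5$ have unbounded genus.

Like~\cite{Lo25,Lo26}, we start from Archdeacon's excluded minors for the projective plane and work with tables of forbidden extensions. We do not use the classification in~\cite{Lo26}, and no step of our argument needs a computer.

\subsection*{Organization of the paper}
Section~\ref{sec:def} fixes notation, and Section~\ref{sec:tools} collects four lemmas on small cuts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:i4c} and Theorem~\ref{thm:all} in Section~\ref{sec:all}. Section~\ref{sec:app} contains the proofs of Theorems~\ref{thm:four} and~\ref{thm:emb}.

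\section{Definitions and notation}\label{sec:def}

Graphs are finite and simple, except that patch graphs may have parallel edges. A vertex is \emph{cubic} if it has degree three. A \emph{cap} on a set of three vertices is a cubic vertex with that neighborhood. A set of vertices is \emph{connected} if it induces a connected graph, and two disjoint sets are \emph{adjacent} if an edge joins them. We often identify a path or a component with its vertex set. For a path $P$, the subpath from $x$ to $y$ is $P[x,y]$, and a round bracket indicates that an end is omitted.

We write a model of $K_{3,4}$ as $(X_1,X_2,X_3\mid Y_1,Y_2,Y_3,Y_4)$, where the seven \emph{branch sets} are disjoint and connected, and each \emph{$X$-set} is adjacent to each \emph{$Y$-set}. Braces around singletons are dropped.

A \emph{$3$-separation} of $G$ is a pair of edge-disjoint subgraphs with union $G$ and exactly three common vertices. A $3$-connected graph on at least five vertices is \emph{internally $4$-connected} if it has no $3$-separation with at least four edges on each side. Such a graph, if it has at least six vertices, has the following properties.
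\begin{itemize}
\item[(I1)] If a non-empty set $C$ has at most three neighbors, and at least two vertices are neither in $C$ nor adjacent to $C$, then $C$ is a single cubic vertex.
\item[(I2)] No cubic vertex lies in a triangle.
\end{itemize}

A graph with three specified vertices is \emph{flat} if it can be drawn in a disc with these vertices on the boundary. Thus an inflation replaces a cubic vertex by a flat graph. In particular, adding edges between the neighbors of a cubic vertex is an inflation. Inflations preserve embeddability in every surface. A \emph{$Y\Delta$-exchange} deletes a cubic vertex and makes its neighbors pairwise adjacent.

\section{Small cuts}\label{sec:tools}

\subsection{Cubic vertices}
The second part of the next lemma is essentially \cite[Proposition~3.2]{MS} combined with \cite[Lemma~5.1]{Lo26}.

\begin{lemma}\label{lem:cubic}
Let $v$ be a cubic vertex of $G$.
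\begin{itemize}
\item[(a)] If the $Y\Delta$-exchange at $v$ yields a graph with a triangle-free minor $H$, then $H$ is a minor of $G$.
\item[(b)] If $G$ has no $K_{3,4}$ minor, then neither does any graph obtained by inflating $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A minimal subgraph with an $H$ minor has no triangle, so it uses at most two of the new edges. These can be obtained by contracting an edge at $v$.

(b) Let $J$ be the flat graph, attached along the set $S$, and suppose that the inflated graph has a model of $K_{3,4}$. Some branch set avoids $J$, since $J$ together with a triangle on $S$ is planar. Some branch set lies in $J-S$, by~(a). These two sets are separated by $S$, so they are $Y$-sets, and each $X$-set contains one vertex of $S$. As $J$ is flat, it contains only one $Y$-set. Replacing that set by $v$ gives a model in $G$.
\end{proof}

\subsection{Two routes}

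\begin{lemma}\label{lem:routes}
Let $G$ be internally $4$-connected, let $W\subseteq V(G)$ with $|W|\ge3$, and let $P$ be a path in $G-W$. Let $B$ be a $2$-connected block of $G-W$ containing an edge of $P$, and let $x,y$ be the first and last vertices of $P$ in $B$. Let $C$ be the union of the components of $G-W-\{x,y\}$ that meet $B$. Then $C$ has a neighbor in $W$. For each such neighbor $h$ there is $h'\in W\setminus\{h\}$ such that one of the following holds:
\begin{itemize}
\item[($\alpha$)] $C$ contains a connected set that is adjacent to $x,y,h,h'$ and disjoint from some $x$--$y$ path in $B$.
\item[($\beta$)] $C$ contains two disjoint connected sets, one adjacent to $x,y,h$ and the other to $x,y,h'$.
\end{itemize}
\end{lemma}

Note that $C$ contains no vertex of $P$ outside $P(x,y)$.

\begin{proof}
The graph $B$ has two internally disjoint $x$--$y$ paths, and each component of $C$ is adjacent to both $x$ and $y$. By $3$-connectivity, (I1) and (I2), the set $C$ has at least two neighbors in $W$; let $h,h'$ be two of them. If they are adjacent to different components of $C$, then ($\beta$) holds. So let one component be adjacent to both. If one of the two paths avoids it, then ($\alpha$) holds. Otherwise, partition the component into two connected sets, each containing the interior of one path. Either one part is adjacent to both $h$ and $h'$, giving ($\alpha$), or ($\beta$) holds.
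\end{proof}

\subsection{Components behind four vertices}
In this subsection $G$ is internally $4$-connected and $S=\{a,b,c,d\}\subseteq V(G)$. Moreover, $R$ is a component of $G-S$ that is \emph{full}, that is, adjacent to all four vertices of $S$, and at least two vertices lie outside $R\cup S$.

An \emph{$ab$-diamond} in $R$ consists of disjoint connected sets $A\ni a$, $B\ni b$, $Y$ and $Y'$ in $R\cup\{a,b\}$ such that each of $Y,Y'$ is adjacent to $A$, to $B$ and to $\{c,d\}$. Diamonds for the other pairs in $S$ are defined in the same way.

\begin{lemma}\label{lem:spine}
Suppose that $cd\notin E(G)$, that $R$ has no $cd$-diamond, and that there are no disjoint $a$--$b$ and $c$--$d$ paths with non-empty interiors in $R$. Then $R\cup\{c,d\}$ induces a path from $c$ to $d$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:routes} with $W=V(G)\setminus(R\cup\{c,d\})$. Outcome ($\alpha$) gives two disjoint paths and ($\beta$) gives a $cd$-diamond. Hence $G-W$ has a unique $c$--$d$ path $P$. A component of $R-P$ would have only one neighbor on $P$. It would then be adjacent to $a$ and $b$, again giving two disjoint paths.
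\end{proof}

\begin{lemma}\label{lem:path}
Suppose that $R$ has no $aj$-diamond for any $j\in\{b,c,d\}$. Then $R\cup\{a\}$ induces a path with end $a$.
\end{lemma}

\begin{proof}
Let $A$ be an induced path in $R\cup\{a\}$ from $a$ to a vertex $z$ such that no vertex of $A-z$ has a neighbor in $R'=R-A$. Initially $A=\{a\}$. It suffices to show that if $R'\neq\emptyset$, then $z$ has only one neighbor in $R'$.

Two disjoint connected subsets of $R'$, each adjacent to $z$ and to two of $b,c,d$, would give an excluded diamond. By $3$-connectivity it follows that $R'$ is connected. Suppose that $z$ has two neighbors in $R'$, and let $Q$ be a longest path in $R'$ between two neighbors of $z$.

If $Q$ is an edge $yy'$, then it is a cut edge of $R'$, and $z$ has no further neighbor in $R'$. By (I2), $y$ and $y'$ have degree at least four. Together with $3$-connectivity, this shows that both components of $R'-yy'$ are adjacent to two of $b,c,d$, a contradiction.

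So $Q$ has at least three vertices. Suppose that a set $T$ of at most two vertices separates $Q$ from $\{b,c,d\}$ in $G[R'\cup\{b,c,d\}]$. By (I1), $Q$ then consists of $T$ and a cap on $T\cup\{z\}$. One end of $Q$ lies in $T$, contrary to (I2). By Menger's theorem there are thus three disjoint paths from $\{b,c,d\}$ to $Q$. Let $B$ be the one that ends between the other two, and let $j$ be its first vertex. The two parts of $Q-B$, extended along the other two paths, form an $aj$-diamond with $A$ and $B$.
\end{proof}

\section{Internally $4$-connected graphs with no $K_{3,4}$ minor}\label{sec:i4c}

\subsection{The projective-planar case}
Patch graphs are a recursively defined family of projective-planar multigraphs; see~\cite{MS} or \cite[Section~4.1]{Lo26}. By construction, each arises from a plane graph bounded by a $4$-cycle by identifying both pairs of opposite vertices of that cycle. Apart from this fact, we need only the following theorem, which is proved in~\cite{MS} under a slightly weaker connectivity assumption.

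\begin{theorem}[\cite{MS}]\label{thm:MS}
Patch graphs have no $K_{3,4}$ minor. Every internally $4$-connected, non-planar, projective-planar graph with no $K_{3,4}$ minor is a subgraph of a patch graph or is isomorphic to $K_6$.
\end{theorem}

\subsection{The non-projective-planar case}

\subsubsection{Four Archdeacon graphs and the basic graphs}\label{sec:basic}
We use the graph names of~\cite{GHW}.
\begin{itemize}
\item $D_{17}$ consists of two copies of $K_4$ joined by a perfect matching.
\item $E_{20}$ arises from $D_{17}$ by replacing the edges of a triangle with a cap.
\item $F_4$ arises by doing this in both copies of $K_4$, where the two corners outside the chosen triangles are non-adjacent.
\item $E_{22}$ has vertices $1,2,3,4$, a vertex $z$ adjacent to all of them, and caps $t_i$ on $\{1,2,3,4\}\setminus\{i\}$ for $i=1,\dots,4$.
\end{itemize}

Robertson, Seymour and Thomas (see~\cite{DI}) showed that every $3$-connected non-projective-planar graph has as a minor one of the $23$ $3$-connected graphs in Archdeacon's list~\cite{Arch}. All but the four above contain $K_{3,4}$ as a minor; see \cite[Section~4]{Lo25}. This gives our starting point.

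\begin{theorem}[\cite{Arch,DI,Lo25}]\label{thm:arch}
Every $3$-connected non-projective-planar graph has a minor isomorphic to $K_{3,4}$, $D_{17}$, $E_{20}$, $E_{22}$ or $F_4$.
\end{theorem}

Let $S=\{a,b,c,d\}=\{i,j,k,l\}$ be a set of four \emph{terminals}, and let $K_S$ be the complete graph on $S$. We attach the following pieces to $S$, always using new vertices.
\begin{itemize}
\item The \emph{spine} $\sP_m(ij)$, for $m\ge1$, is a path on $m$ vertices, all adjacent to $i$ and $j$. Its first vertex is also adjacent to $k$, and its last vertex to $l$.
\item The \emph{star} $\sV(\Gamma)$, for a set $\Gamma$ of pairs of terminals, is a vertex $x$ adjacent to all terminals, together with a cap on $xij$ for each $ij\in\Gamma$.
\item The \emph{crown} $\sC(i)$ is a triangle $x_jx_kx_l$ in which each $x_s$ is adjacent to $i$ and $s$, together with caps on $x_jx_kx_l$ and on the three triples $isx_s$.
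\item The piece $\sQ$ is a complete graph on $x_a,x_b,x_c,x_d$ in which each $x_s$ is adjacent to $s$.
\end{itemize}
Put $\Pi=\{ab,ad,bd,cd\}$. The \emph{basic graphs} are
\begin{align*}
\cD_{m,n}&=K_S\cup\sP_m(ab)\cup\sP_n(cd), & \cE_m&=K_S\cup\sP_m(ab)\cup\sC(c),\\
\cM_m&=K_S\cup\sP_m(ab)\cup\sV(\Pi), & \cF&=(K_S-cd)\cup\sC(a)\cup\sC(b),\\
\cL&=K_S\cup\sV(ab)\cup\sV(\Pi),
\end{align*}
together with $\cA$, $\cA'$ and the following graphs.
\begin{itemize}
\item $\cN_m$ is $(K_S-ab)\cup\sP_m(ab)\cup\sV(bd)$ with caps on $acd$ and $bcd$.
\item $\cU$ consists of $S$, the spine $\sP_2(ab)$, a cap on $acd$, and a path $z_1z_2z_3$ whose vertices have the neighborhoods $\{a,c,d\}$, $\{b,d\}$, $\{b,c,d\}$ in $S$, respectively.
\item $\cU'$ is obtained from $\cU$ by contracting $z_1z_2$.
\end{itemize}

The crown $\sC(i)$ arises from $\sV(ij,ik,il)$ by deleting the edges from $x$ to $S$, inflating $x$, and then inflating the three caps. We write $\cE_m^-$ and $\cF^-$ for $\cE_m$ and $\cF$ with their crowns replaced by these stars.

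\begin{proposition}\label{pro:free}
No basic graph has a $K_{3,4}$ minor.
\end{proposition}

\begin{proof}
Both $\cA$ and $\cA'$ are subgraphs of $\cA^+=K_S\cup\sQ\cup\sV(ab)$. Let $\cU^+=\cU+\{ac,ad,cd\}$. By Lemma~\ref{lem:cubic}(b) it suffices to treat $\cD_{m,n}$, $\cE^-_m$, $\cM_m$, $\cL$, $\cF^-$, $\cN_m$, $\cA^+$ and $\cU^+$, which we do in this order.

Each of these graphs has two \emph{sides} attached to $S$. In $\cN_m$ and $\cU^+$ one side is the spine and the other is the rest. Suppose that there is a model of $K_{3,4}$. Every cap lies on a triangle, so we may assume that each cap is unused or is a $Y$-set by itself. Call a branch set \emph{inner} if it avoids $S$.

If one side contains no inner set, then the union of $K_S$ and the other side has a $K_{3,4}$ minor. We check that this is impossible.
\begin{itemize}
\item Deleting $i$ and $j$ from $K_S\cup\sP_m(ij)$ leaves a cycle, whereas deleting any two vertices from $K_{3,4}$ leaves a vertex of degree at least three.
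\item A star, or the second side of $\cN_m$, gives $K_5$ with caps on distinct triangles. If the $X$-sets have sizes $(1,1,1)$, $(2,1,1)$ or $(3,1,1)$, there are at most three $Y$-sets. Sizes $(2,2,1)$ require caps on four triangles $vpq$ with $pq$ running through a $4$-cycle, and these do not occur.
\item The piece $\sQ$ gives a subgraph of $\cD_{2,2}$. The second side of $\cU^+$ gives a subgraph of $\cM_2$, with terminals $z_1,b,c,d$ and spine $z_2z_3$.
\end{itemize}

So both sides contain inner sets, and all inner sets belong to the same class of $K_{3,4}$. Call a terminal \emph{alone} if its branch set contains no other terminal. We use two observations.

First, if $k$ is alone, then its branch set meets $\sP_m(ij)$ in an initial segment, so it is adjacent to at most one inner set of that spine. The same holds for $l$, and for $a$ and the path $z_1z_2z_3$. Second, if $s$ is alone and its branch set is adjacent to two inner sets of $\sQ$, then it contains $x_s$.

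If the inner sets were $X$-sets, then all terminals would be alone in $Y$-sets, and one side would contain two $X$-sets. The observations exclude this, as a star has only one vertex that is not a cap. Hence every $X$-set meets $S$. Either each contains one terminal and the fourth terminal is \emph{spare}, or they meet $S$ in $\{i\},\{j\},\{k,l\}$, which we call \emph{type $ij$}. A spare terminal accounts for at most one $Y$-set.

By the observations, a spine, a star or $\sQ$ contains at most one inner $Y$-set, with the following exceptions in type $ij$, where it contains at most two:
\begin{itemize}
\item the spine $\sP_m(ij)$;
\item the piece $\sQ$;
\item a star with $ik,il\in\Gamma$ whose vertex $x$ lies in the branch set of $j$, or the same with $i$ and $j$ exchanged.
\end{itemize}
In $\cD_{m,n}$, $\cE^-_m$, $\cM_m$, $\cL$ and $\cA^+$ no type is exceptional for both sides, so there are at most three $Y$-sets. In $\cF^-$ only type $ab$ can be exceptional for both. The centers of both stars then lie in the branch sets of $a$ and $b$, so $c$ and $d$ cannot be connected within their branch set.

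In $\cN_m$, counting the caps on $acd$ and $bcd$ as well, there are at most three $Y$-sets unless the type is $cd$ or one of $a,b$ is spare and lies in a $Y$-set. In these cases the spine and the star must each contain an inner $Y$-set, and the branch sets of $a$ and $b$ contain an $a$--$b$ path. But those two $Y$-sets and the branch sets of $c$ and $d$ cover the spine and $x$, so no such path exists.

In $\cU^+$ the path $z_1z_2z_3$ contains at most two inner $Y$-sets, since $z_1b$ and $z_2c$ are not edges, and at most one if $a$ is alone in an $X$-set. The cap is a $Y$-set only if $a,c,d$ lie in different $X$-sets. Again there are at most three $Y$-sets unless the type is $cd$ or one of $a,b$ is spare and lies in a $Y$-set. As before, the spine is then covered by its inner $Y$-set and the branch sets of $c$ and $d$. So the $a$--$b$ path uses $z_1$ and $z_2$, and only $z_3$ can be an inner $Y$-set of the path. Four $Y$-sets now require that $b$ is spare and that $z_2$ lies in the branch set of $a$. Then $\{b\}$ is a $Y$-set. It is adjacent to the branch sets of $c$ and $d$ only if these contain both vertices of the spine, a contradiction.
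\end{proof}

We prove the following converse.

\begin{theorem}\label{thm:npp}
Every internally $4$-connected non-projective-planar graph with no $K_{3,4}$ minor is isomorphic to $\cA$ or $\cA'$, or is a subgraph of one of the other basic graphs.
\end{theorem}

In the next two subsections, $G$ is such a graph.

\subsubsection{Containing an $E_{22}$ minor}\label{sec:E22}
Assume that $G$ has an $E_{22}$ minor. The \emph{split} $i\to j$ of $E_{22}$ deletes the edges $iz$ and $it_j$ and adds a vertex $i^*$ adjacent to $i$, $z$ and $t_j$. Table~\ref{tab:1} lists extensions of $E_{22}$ that have a $K_{3,4}$ minor.

\begin{table}[ht]
\caption{Extensions of $E_{22}$ and models of $K_{3,4}$ in them.}\label{tab:1}
\small
\begin{tabular}{rll}
1 & edge $1t_1$ & $(1,2,3\mid t_1,t_4,z,\{4,t_2,t_3\})$\\
2 & edges $zt_1,zt_2$ & $(\{3,t_4\},\{4,t_3\},z\mid 1,2,t_1,t_2)$\\
3 & edges $zt_1,t_1t_2$ & $(\{2,t_3,t_4\},t_2,z\mid 1,3,4,t_1)$\\
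4 & edges $t_1t_2,t_1t_3$ & $(\{1,t_4\},t_1,\{4,z\}\mid 2,3,t_2,t_3)$\\
5 & edges $t_1t_2,t_3t_4$ & $(\{t_1,t_2\},\{t_3,t_4\},z\mid 1,2,3,4)$\\
6 & a second cap $v$ on $123$ & $(1,2,3\mid v,t_4,z,\{4,t_2,t_3\})$\\
7 & $1\to2$, $2\to1$ & $(\{3,t_4\},\{4,t_3\},\{1^*,2^*,z\}\mid 1,2,t_1,t_2)$\\
8 & $1\to2$, $2\to3$ & $(\{1,t_4\},\{4,t_1,t_2\},\{2^*,z\}\mid 1^*,2,3,t_3)$\\
9 & $1\to3$, $2\to3$ & $(\{4,t_3\},\{3,z\},\{1,2,t_4\}\mid 1^*,2^*,t_1,t_2)$\\
10 & $1\to3$, $2\to4$ & $(\{1,t_2,t_4\},\{2,t_1,t_3\},z\mid 1^*,2^*,3,4)$\\
11 & $1\to2$, edge $t_4t_1$ & $(\{2,z\},\{4,t_2\},\{1,t_4\}\mid 1^*,3,t_1,t_3)$\\
12 & $1\to2$, edge $t_4t_2$ & $(\{1^*,z\},t_4,\{4,t_1,t_3\}\mid 1,2,3,t_2)$\\
13 & $1\to2$, edge $t_4z$ & $(z,\{1,t_3\},\{3,t_1,t_2\}\mid 1^*,2,4,t_4)$\\
14 & $1\to2$, edge $t_1z$ & $(\{1^*,z\},\{3,t_4\},\{4,t_3\}\mid 1,2,t_1,t_2)$\\
15 & $1\to2$, edge $t_1t_2$ & $(z,\{t_1,t_2\},\{1,t_3,t_4\}\mid 1^*,2,3,4)$
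\end{tabular}
\end{table}

\begin{lemma}\label{lem:cut}
There is a set $S=\{a,b,c,d\}\subseteq V(G)$ such that $G-S$ consists of a cap $t$ on $acd$, one of
\begin{itemize}
\item[(Z1)] a cap $t'$ on $bcd$ and a full component $Z$,
\item[(Z2)] a component $Z$ containing disjoint adjacent connected sets $Z_1,Z_2$, where $Z_1$ is adjacent to $a,b,c,d$ and $Z_2$ to $b,c,d$,
\end{itemize}
and one of
\begin{itemize}
\item[(P1)] caps on $abc$ and $abd$,
\item[(P2)] a component $P$ with an $ab$-diamond in which $A=\{a\}$, $Y$ is adjacent to $c$, and $Y'$ is adjacent to $d$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a model of $E_{22}$ with branch sets $B_i,T_i,Z_0$ for $i,t_i,z$ such that $\sum|B_i|$ is minimum, and fix an edge for each adjacency. A leaf of a spanning tree of $B_i$ incident with at most one of these edges could be deleted or moved to a neighboring branch set. So each $B_i$ is a single vertex, or a path that realizes a split $i\to j$. By rows 7--10, at most one $B_i$ is of the second kind.

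Suppose first that all $B_i$ are single vertices, forming a set $S$. Enlarge the other five sets to cover the components of $G-S$ that they meet. By rows 2--5, we may number them so that only the pairs $T_3T_4$ and $T_2Z_0$ can be adjacent. Name the vertices of $B_1,\dots,B_4$ as $b,a,c,d$, in this order.

Otherwise, let $B_1$ realize $1\to2$, and let $b$ be its end corresponding to $1^*$. Let $a,c,d$ be the vertices of $B_2,B_3,B_4$, and put $M=B_1-b$. Consider a path in $G-S$ with interior outside the model. It cannot run from $Z_0$ or $T_2$ to a vertex $v\in M$. Indeed, we could add its interior to the set in which it starts and move $B_1(v,b]$ to the other of $Z_0,T_2$, making $B_1$ smaller. By rows 1 and 11--15, and the symmetry between $3$ and $4$, such a path can join two different sets only within $M\cup T_3\cup T_4$, or if these sets are $T_2$ and $Z_0$. Here $M\cup\{b\}$, $T_4$ and $T_3$ give the diamond in (P2).

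In both cases, a component that contains $T_i$ and no other set of the model has only three neighbors by row~1, so it is a cap by (I1). Row~6 excludes further components.
\end{proof}

In particular, $G$ has a cubic vertex. Since $\cM_m$ and $\cN_m$ with $m\ge2$ have $E_{22}$ minors, this proves the remark after Theorem~\ref{thm:main}.

\begin{proposition}\label{pro:E22}
$G$ is a subgraph of some $\cM_m$ or $\cN_m$, or of $\cL$, $\cU$ or $\cU'$.
\end{proposition}

\begin{proof}
By (I2), the neighbors of a cap are pairwise non-adjacent.

\case{1} (Z1) and (P1) hold. An $ij$-diamond in $Z$ would give a model with $X$-sets $A$, $B$ and $\{k,l\}$ plus the cap on $ikl$, and with $Y$-sets $Y$, $Y'$ and the caps on $ijk$ and $ijl$. So Lemma~\ref{lem:path} applies to every terminal. Thus $Z$ is a path and each terminal has one neighbor in it. It follows that $Z$ is a single vertex or a pair of adjacent cubic vertices. After renaming the terminals, $G\subseteq\cN_2$.

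\case{2} (Z1) and (P2) hold. The model $(c,d,\{a,b\}\mid t,t',P,Z)$ shows that $ab\notin E(G)$. Let $\{R,R'\}=\{P,Z\}$. Given disjoint paths through $R$, one called $Q$ from $a$ to $b$ and one from $c$ to $d$, we can extend the interior of the second to a connected set $Y\subseteq R-Q$ adjacent to $Q$. This gives $(c,d,Q\mid t,t',R',Y)$. A $cd$-diamond in $R$ gives $(A,B,R'\cup\{a,b\}\mid t,t',Y,Y')$. By Lemma~\ref{lem:spine}, both $P$ and $Z$ are therefore contained in spines $\sP_m(ab)$.

There is no $ab$-diamond in $Z$, since it would combine with the one in $P$ and the $X$-set $\{c,t,d\}$. Suppose that $a$ has two neighbors on $Z$, and take two consecutive ones. If they are adjacent, both are adjacent to $b$ by (I2). Otherwise a vertex between them is adjacent to $b$, and we put it in $B$. Either way we obtain an $ab$-diamond. So $a$, and likewise $b$, has only one neighbor in $Z$. After possibly exchanging $a$ and $b$, we have $G\subseteq\cN_m$ for some $m$.

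\smallskip
From now on (Z2) holds. After contracting $P$ if necessary, there are caps on $abc$, $abd$ and $acd$. As in Case~1, Lemma~\ref{lem:path} shows that $Z$ is a path $z_1\dots z_m$ in which only $z_1$ is adjacent to $a$. Let $L_i\neq\emptyset$ be the set of neighbors of $z_i$ in $\{b,c,d\}$, its \emph{labels}. A cubic vertex of $Z$ shares no label with its neighbors on $Z$.

Either $|L_m|=3$, or $|L_m|=2$ and $L_{m-1}$ consists of the third label. Call $z_m$ in the first case, and $z_{m-1}z_m$ in the second, the \emph{suffix}. By (Z2), the part of $Z$ before the suffix carries all three labels. Put $h=1$ if $|L_1|\ge2$ and $h=2$ otherwise, and let $N$ be the possibly empty path $z_{h+1}\dots z_{m-1}$. We claim the following.
\begin{itemize}
\item[(W1)] $N$ carries at most two labels.
\item[(W2)] If $h=2$ and $i\in L_2$, then $N$ does not carry both labels other than $i$.
\end{itemize}
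To see this, we build $X$-sets $X_i,X_j,X_k$ containing the three labels $i,j,k$. The set $X_k$ also contains $a$ and the cap on $aik$, and the cap on $aij$ is a $Y$-set. For (W1), let $i,j$ be labels on $z_1\dots z_h$, and take this path as a second $Y$-set. For (W2), let $L_1=\{j\}$, add $z_2$ to $X_i$, and take $z_1$. If the claim fails, then $N$ and $z_m$ complete the model; when $|L_m|=2$, we first move $z_{m-1}$ from $N$ to the $X$-set of its label.

\case{3} (Z2) and (P1) hold. Now $b,c,d$ are symmetric. Suppose that some label, say $c$, does not occur on $N$, and that $L_1=\{c\}$ if $h=2$. With respect to the terminals $z_h,b,c,d$, the path $z_{h+1}\dots z_m$ lies in a spine $\sP_{m-h}(bd)$. The remaining vertices lie in the star $\sV(bc,bd,cd,z_hc)$ with center $a$. Hence $G\subseteq\cM_{m-h}$.

Otherwise, by (W1), $h=2$ and we may assume that $L_1=\{c\}$ and that $c$ occurs on $N$. Since $z_1\dots z_{m-1}$ carries all labels, (W2) forces $L_2=\{b,d\}$ and shows that $N$ carries only $c$. Then $N$ is a single cubic vertex and $L_m=\{b,d\}$. With the same terminals, $G\subseteq\cL$.

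\case{4} (Z2) and (P2) hold. The model $(c,d,\{a,b\}\mid t,P,Z_1,Z_2)$ shows that $ab\notin E(G)$. Disjoint paths in $P$ give $(c,d,Q\mid t,Z_1,Z_2,Y)$ as in Case~2, and a $cd$-diamond in $P$ gives $(A,B,Z_1\cup\{a,b\}\mid t,Z_2,Y,Y')$. So $P\cup\{c,d\}$ induces a $c$--$d$ path.

No neighbor $p$ of $a$ on $P$ lies strictly between two neighbors of $b$. Otherwise $Z_1\cup\{a\}$ and the two parts of the $c$--$d$ path on either side of $p$ are $X$-sets, and $t,Z_2,b,p$ are $Y$-sets. Since $a$ has two neighbors on $P$, (I2) leaves two possibilities. Either $P=\sP_2(ab)$, or $P$ consists of three cubic vertices adjacent to $a,b,a$ in this order.

In both cases $P$ splits into a part $P'$ adjacent to $c$ and $b$ and a part $P''$ adjacent to $a$ and $d$. Let $z_i$ be the first vertex with label $b$; it precedes the suffix. Consider
\[
(\{a,z_1,\dots,z_i\},\ P'\cup\{c\},\ X\mid t,\ b,\ P'',\ Y).
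\]
If $bd\in E(G)$, this is a model with $X=\{d\}$ and $Y=z_{i+1}\dots z_m$. If $c\in L_j$ for some $j>i$ and $z_{j+1}\dots z_m$ carries $b$ and $d$, it is a model with $X=\{d,z_{j+1},\dots,z_m\}$ and $Y=z_{i+1}\dots z_j$. The same holds with $c$ and $d$ exchanged.

Thus $S$ is independent. Moreover, if $i<m-1$, then $L_{i+1}=\{b\}$, so $z_{i+1}$ is a cubic vertex in a triangle. Hence $i=m-1$ and $|L_m|=3$. As $bz_{m-1}z_m$ is a triangle, neither $b$ nor $z_{m-1}$ is cubic. Therefore $P=\sP_2(ab)$, and by symmetry we may assume $\{b,d\}\subseteq L_{m-1}$.

If $m=2$, then $G\subseteq\cU'$. If $m=3$, then $c\notin L_2$, by (W1) when $h=1$ and because $L_1=\{c\}$ when $h=2$. So $G\subseteq\cU$. Finally let $m\ge4$. If $z_{m-2}$ lies on $N$, then $L_{m-2}=\{d\}$ by (W1), contrary to (I2). Otherwise $h=2$ and $m=4$. Then $z_2$ is cubic, so $L_2=\{c\}$, contrary to (W2).
\end{proof}

\subsubsection{Containing no $E_{22}$ minor}\label{sec:frames}
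Assume now that $G$ has no $E_{22}$ minor. An \emph{end} is a subgraph of one of two kinds.
\begin{itemize}
\item A subdivision of $K_4$. Its branch vertices are its \emph{corners}.
\item A \emph{theta}, formed by three internally disjoint paths between a \emph{center} $u$ and a \emph{pole} $w$. Its corners are $w$ and one internal vertex $k_i$ of each path.
\end{itemize}
A \emph{frame} consists of a left end, a disjoint right end, and four disjoint paths, the \emph{rails}, that match their corners and otherwise avoid both ends. The graphs $D_{17}$, $E_{20}$ and $F_4$ are frames.

Label $E_{20}$ so that its left end is a $K_4$ on $1,2,3,4$ and its rails are $1k_1$, $2k_2$, $3k_3$ and $4w$. Table~\ref{tab:2} lists extensions of $E_{20}$ that are not minors of $G$. When we apply it to a frame whose left end is a theta, we first turn that end into $K_4$ by contractions and a $Y\Delta$-exchange, as Lemma~\ref{lem:cubic}(a) permits.

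\begin{table}[ht]
\caption{Extensions of $E_{20}$. Row 2 does not use the edge $4w$.}\label{tab:2}
\small
\begin{tabular}{rll}
1 & $v$ subdividing $wk_1$, edge $vk_2$ or $v2$ & $(\{1,k_1\},\{2,k_2\},\{w,k_3\}\mid u,v,3,4)$\\
2 & $v$ subdividing $wk_1$, edge $v4$ & $(\{2,k_2\},\{3,k_3\},\{k_1,v\}\mid u,w,1,4)$\\
3 & edge $u4$ & $(u,w,\{1,2,3\}\mid k_1,k_2,k_3,4)$\\
4 & $v$ subdividing $uk_1$, edge $v2$ & $(\{u,k_3,3\},2,\{w,k_1\}\mid v,k_2,1,4)$\\
5 & edge $k_14$ & $(k_1,\{2,k_2\},\{3,k_3\}\mid u,w,1,4)$\\
6 & edge $u1$, and edge $k_1k_2$ or $k_12$ & $(\{w,k_3\},1,\{2,k_2\}\mid u,k_1,3,4)$\\
7 & cap $v$ on $u,1,k_2$ & $(\{u,k_3,3\},\{w,k_2\},1\mid k_1,v,2,4)$\\
8 & cap $v$ on $u,1,2$ & $E_{22}$ on $u,w,1,2$; caps $k_1,k_2,v,4$; $z=\{k_3,3\}$
\end{tabular}
\end{table}

The graph $G$ contains a frame. Indeed, by Theorem~\ref{thm:arch} some frame without vertices of degree two is a minor of $G$; take one with as many vertices as possible. If $G$ contains no subdivision of it, then $G$ has a minor obtained by splitting one of its vertices of degree four into two adjacent cubic vertices. Splitting a corner of a $K_4$ gives a graph containing a larger such frame, and splitting a pole is excluded by row~2.

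\begin{lemma}\label{lem:five}
If two disjoint ends are joined by five disjoint paths that cover all eight corners and are internally disjoint from the ends, then their union has a $K_{3,4}$ or $E_{22}$ minor.
\end{lemma}

\begin{proof}
Each end can be reduced to $K_{2,3}$ so that the five paths end at its five vertices. For a subdivision of $K_4$, delete the subdivided edge opposite to the one containing the fifth vertex. For a theta, contract the fifth vertex into $u$, unless it lies between $k_i$ and $w$, in which case contract $k_i$ into $u$.

Denote the two copies by $u,w,k_1,k_2,k_3$ and $u',w',k_1',k_2',k_3'$. Up to symmetry there are three matchings. If each $k_i$ is matched to $k_i'$, the three pairs are the $X$-sets of a model. The matching $k_1k_1',k_2k_2',k_3u',uk_3',ww'$ gives
\[
(u,w,\{k_1',k_2',u'\}\mid k_1,k_2,k_3,\{k_3',w'\}).
\]
The matching $k_1k_1',k_2u',k_3w',uk_2',wk_3'$ gives $E_{22}$ when $k_1k_1'$ is contracted.
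\end{proof}

Call an end $K$ \emph{tight} if $G-V(K)$ is connected and one of the following holds: $K$ is a $K_4$; or $K$ is a $K_{2,3}$ in which $k_1,k_2,k_3$ are pairwise non-adjacent in $G$ and $u$ has no neighbor outside $K$.

\begin{lemma}\label{lem:tight}
$G$ contains a frame with two tight ends.
\end{lemma}

\begin{proof}
Tightness depends only on the end itself. So it suffices to fix a left end, with corners $1,2,3,4$, and to find a frame with a tight right end.

\case{1} Some frame with this left end has a theta as its right end. Take any such frame. Let $P_i$ be its path from $u$ through $k_i$ to $i$, let $W_i$ be the $w$--$k_i$ path of the theta, and let $R_4$ be the rail from $w$ to $4$. Let $W$ be the set of vertices of the frame that lie neither on $P_1$ nor in the interior of $W_1$.

We claim that Lemma~\ref{lem:routes} cannot apply to $P_1$ with $h=w$. If it did, contract $P_1[u,x]$ into $u$ and $P_1[y,1]$ into $1$, and let the connected set adjacent to $w$ take the role of $k_1$. By Lemma~\ref{lem:five}, $h'$ is not a non-corner vertex of the left end. So, up to symmetry, $h'$ can be contracted into $k_2$, $2$ or $4$. Then ($\alpha$) gives row 5 or 6, and ($\beta$) gives row 3, 7 or 8. This proves the claim. In particular, $k_1$ separates $u$ from $1$ in $G-W$.

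Suppose that $W_1$ has an internal vertex, and consider the component of $G-W-V(P_1)$ containing it. By the claim, its only neighbor on $P_1$ is $k_1$. By Lemma~\ref{lem:five} and rows 1 and 2, its only neighbor in $W$ is $w$. This contradicts $3$-connectivity. Hence, \emph{in every such frame, each $W_i$ is an edge}.

Let $Z$ be the component of $G-\{w,k_1,k_2,k_3\}$ containing $u$, and let $A$ be the one containing the left end. Then $Z\ne A$. Otherwise a path internally disjoint from the frame leads from, say, $P_1[u,k_1)$ to a vertex of the frame outside the right end. It does not end at a non-corner vertex of the left end, by Lemma~\ref{lem:five}, nor on $R_4$, by row~3. It does not end on $P_1$, because $k_1$ separates. It does not end on $P_2$ or $P_3$: use the same reason if it starts at $u$, and row~4 otherwise.

A third component $Z'$ is not adjacent to $w$, since it would provide a path $W_i$ with an internal vertex. It would therefore give $(k_1,k_2,k_3\mid Z,Z',w,A)$. So $Z$ and $A$ are the only components.

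Now choose the frame with $|Z|$ minimum. Then $w$ has no neighbor in $Z-u$. A neighbor on $P_i$ could replace $k_i$ and decrease $Z$, and a neighbor off the frame would give a path $W_i$ with an internal vertex.

Suppose that $Z\ne\{u\}$. By (I1), $uw\in E(G)$. No component of $Z-u$ is adjacent to all of $k_1,k_2,k_3$, since it would contain a new center for a frame with the same $Z$, in which $u$ would be a forbidden neighbor of $w$. So each component of $Z-u$ is a cap on some triple $uk_ik_j$, and these triples are distinct. By (I2), if there is a cap on $uk_ik_j$, then both $P_i$ and $P_j$ pass through caps. Repeating this argument shows that all three caps exist. Together with $A$ and $w$ they give an $E_{22}$ minor on $u,k_1,k_2,k_3$, a contradiction.

Thus $Z=\{u\}$. The theta is tight unless, say, $k_1k_2\in E(G)$. In that case $uw\in E(G)$ by (I2), and $\{u,w,k_1,k_2\}$ is a tight end, with the rail from $u$ passing through $k_3$.

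\case{2} No frame with this left end has a theta as its right end. Let $r_i$ be the right corner on the rail from $i$. Suppose that the subdivided edge $r_1r_2$ has an internal vertex. Then a path internally disjoint from the frame joins such a vertex $v$ to a vertex $h$ of the frame outside this subdivided edge. By Lemma~\ref{lem:five} and symmetry, there are four possibilities.
\begin{itemize}
\item $h$ is on the rail at $r_1$. There is a theta end with center $r_1$, pole $r_2$ and further corners $v,r_3,r_4$.
\item $h$ is on the subdivided edge $r_1r_3$. There is one with center $v$, pole $r_4$ and further corners $r_1,r_2,r_3$.
\item $h$ is inside the subdivided edge $r_3r_4$. There is one with center $v$, pole $r_3$ and further corners $r_1,r_2,h$.
\item $h\neq r_3$ is on the rail at $r_3$. Contracting $h$ into $3$ gives $(r_1,r_2,\{3,4\}\mid v,r_3,r_4,\{1,2\})$.
\end{itemize}
All are impossible, so the right end is a $K_4$. A component of its complement that misses the left end would be adjacent to three corners and would contain the center of a theta end. Hence the right end is tight.
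\end{proof}

Fix a frame with tight ends. Let its rails be $R_1,\dots,R_4$, where $R_i$ runs from the left corner $\ell_i$ to the right corner $r_i$. Below, $\{i,j,s,t\}=\{1,2,3,4\}$. Unless a center is mentioned, models are given after replacing each theta by $K_4$ through a $Y\Delta$-exchange. A \emph{rung} is an edge between two rails that joins neither two left corners nor two right corners.

\begin{lemma}\label{lem:rungs}
The following statements, and their left--right reflections, hold in every graph with no $K_{3,4}$ minor that contains a frame whose ends are copies of $K_4$.
\begin{itemize}
\item[(R1)] No connected set $C$ disjoint from the rails is adjacent to all of $R_i-r_i$, $R_j$ and $R_t-\ell_t$, or has two neighbors on each of two rails.
\item[(R2)] Every rung has a corner as an end. It can thus be directed in a unique way from a \emph{tail}, which is not a right corner, to a \emph{head}, which is not a left corner.
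\item[(R3)] On no rail does a tail strictly precede a head.
\end{itemize}
\end{lemma}

\begin{proof}
For the first part of (R1), use
\[
(R_i-r_i,\ R_j,\ (R_s-\ell_s)\cup(R_t-\ell_t)\mid C,\ \ell_s,\ \ell_t,\ r_i).
\]
If $C$ has two neighbors on each of $R_s$ and $R_t$, cut both rails between these neighbors, and take the four parts as $Y$-sets and $C,R_i,R_j$ as $X$-sets.

If a rung joins the interiors of $R_s$ and $R_t$, take the union of these interiors, $R_i$ and $R_j$ as $X$-sets and $\ell_s,\ell_t,r_s,r_t$ as $Y$-sets. This proves (R2).

For (R3), let $xx'$ and $y'y$ be directed rungs with $x$ before $y$ on $R_t$. Cut $R_t$ between $x$ and $y$ into a left part $R'$ and a right part $R''$. If $x'\in R_j$ and $y'\in R_i$, use $(R_i-r_i,R_j-\ell_j,R_s\mid r_i,\ell_j,R',R'')$. So let $x',y'\in R_i$. If $y'$ strictly precedes $x'$, cut $R_i$ between them into a left part $Q'$ and a right part $Q''$, and use $(Q',R',R_j-\ell_j\mid Q'',R'',\ell_j,R_s)$. Otherwise use $(R_i[x',y'],R_j,R_s\mid R',R'',R_i[\ell_i,x'),R_i(y',r_i])$.
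\end{proof}

\begin{lemma}\label{lem:span}
Every edge of $G$ is an edge of the frame or a rung, and the frame is spanning. The rail of a left pole contains no head and no right pole, and the rail of a right pole contains no tail.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices of the frame outside $R_t$. Suppose that $G-W$ has a second $\ell_t$--$r_t$ path, and apply Lemma~\ref{lem:routes} to $R_t$. By tightness, $h$ and $h'$ lie on rails. Outcome ($\alpha$) contradicts (R1) after $R_t$ is rerouted.

In outcome ($\beta$), let $C,C'$ be the two sets. Contracting them and performing two $Y\Delta$-exchanges gives a rail through the edge $xy$, with both $x$ and $y$ adjacent to $h$ and $h'$. By (R3), $h$ and $h'$ are both left corners or both right corners, say $h=\ell_i$ and $h'=\ell_j$. Before these exchanges we then have the model
\[
(R_t[\ell_t,x]\cup R_s,\ R_t[y,r_t],\ \{\ell_i,\ell_j\}\mid C,\ C',\ R_i-\ell_i,\ R_j-\ell_j).
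\]

So the rails are induced, and a component of $G$ minus the frame has at most one neighbor on each rail. It therefore has neighbors on at least three rails. By tightness, these are not all left corners and not all right corners, which contradicts (R1). Hence the frame is spanning.

Let $\ell_s$ be a pole with center $u$. A rung from $R_i-r_i$ to $R_s-\ell_s$ gives $(R_i-r_i,R_j,R_t\mid u,\ell_s,R_s-\ell_s,r_i)$. If $r_s$ is a pole with center $u'$, we have $(R_i,R_j,R_t\mid u,\ell_s,u',r_s)$. The statement on right poles follows by reflection.

It remains to exclude an edge between a center and its pole, say on the right. By (I2), the other three right corners would have degree at least four, so they would be heads. By (R3) their rails would contain no tail, and neither would the rail of the pole. But then there would be no rung at all.
\end{proof}

\begin{proposition}\label{pro:frames}
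$G$ is isomorphic to $\cA$ or $\cA'$, or is a subgraph of some $\cD_{m,n}$ or $\cE_m$, or of $\cF$.
\end{proposition}

\begin{proof}
Call a rail \emph{outgoing} if it contains a tail or a left pole, and \emph{incoming} if it contains a head or a right pole. It is a \emph{source} if it is only outgoing, a \emph{sink} if it is only incoming, and \emph{mixed} if it is both. By Lemma~\ref{lem:span} and (R3), a mixed rail contains no pole, its heads and tails are internal vertices, and none of its tails precedes a head. So every rung starts at the left corner of a source or ends at the right corner of a sink. In particular, if there is a mixed rail, then there are a source and a sink.

Every internal vertex of a rail is an end of a rung. We also use the following consequence of (I2). If all rungs at the internal vertices of a subpath of a rail lead to the same vertex, then that subpath has at most one internal vertex, which is a cap.

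\case{1} There is no mixed rail, and there are at most two sources and at most two sinks. Number the rails so that $R_1,R_2$ are not sinks and $R_3,R_4$ are not sources. Put $(a,b,c,d)=(\ell_1,\ell_2,r_3,r_4)$. Join $R_3$ and $R_4$ into a $c$--$d$ path, using the edge $\ell_3\ell_4$ or the left center. The internal vertices of this path have no neighbors off the path except $a$ and $b$. The symmetric statement holds for $R_1$ and $R_2$, so $G\subseteq\cD_{m,n}$ for some $m,n$.

\case{2} There are three sources, say $R_1,R_2,R_3$; the case of three sinks is symmetric. At most one of them contains a pole, so there is a rung, and $R_4$ is a sink. Let $I$ be the set of $i\in\{1,2,3\}$ such that $\ell_i$ is a pole or has a neighbor in the interior of $R_4$.

If $I\subseteq\{1,2\}$, put $(a,b,c,d)=(\ell_1,\ell_2,r_4,\ell_3)$. Then $R_4-c$ and the left center, if there is one, lie in a spine $\sP_m(ab)$. The remaining vertices outside $S$ lie in a crown $\sC(c)$ with triangle $r_1r_2r_3$. So $G\subseteq\cE_m$.

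By symmetry we may now assume that $|I|=3$. Let $y$ be the first internal vertex of $R_4$, and let $I_0$ be the set of $i\in\{1,2,3\}$ such that $\ell_i$ is a pole or is adjacent to $y$. If $y$ is cubic, then its neighbor $\ell_i$ with $i\ne4$ is not adjacent to $\ell_4$, so there is a left pole other than $\ell_i$. Thus $|I_0|\ge2$ in any case.

In the next three models, $\{i,j,s\}=\{1,2,3\}$. If the adjacency of $y$ to a pole $\ell_p$ is needed but missing, we add $\ell_4$ to the $X$-set containing $\ell_p$ and use the left center as a $Y$-set in its place. If $i,j\in I_0$ and a later internal vertex $y'$ of $R_4$ is adjacent to $\ell_s$, we obtain
\[
(R_i,\ R_j,\ (R_s-r_s)\cup\{y'\}\mid \ell_4,\ R_4(\ell_4,y'),\ R_4(y',r_4],\ r_s).
\]
Hence $|I_0|=3$, and $y$ is the only internal vertex of $R_4$. A rung from $R_s$ to $r_4$ now gives $(R_i,R_j,R_s-r_s\mid\ell_4,y,r_4,r_s)$, and a right center $u'$ gives $(R_1,R_2,R_3\mid\ell_4,y,r_4,u')$. So $R_1,R_2,R_3$ are edges and the right end is a $K_4$. If the left end is a $K_4$, then $G\cong\cA$. Otherwise $\ell_4$ is cubic, so $y$ is not adjacent to the pole, and $G\cong\cA'$.

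\case{3} Exactly one rail, say $R_3$, is mixed. Up to reflection, $R_4$ is the only sink. Put $(a,b,c)=(\ell_1,\ell_2,r_4)$, and let $d$ be the last head on $R_3$. Then $R_4-c$, $R_3[\ell_3,d)$ and the left center, if there is one, lie in a spine $\sP_m(ab)$. All rungs at the internal vertices of $R_1$, $R_2$ and $R_3[d,r_3]$ lead to $c$, and only $c$ can be a right pole. So the remaining vertices outside $S$ lie in a crown $\sC(c)$, and $G\subseteq\cE_m$.

\case{4} Two rails, say $R_3$ and $R_4$, are mixed. Let $R_1$ be the source and $R_2$ the sink. Put $a=\ell_1$ and $b=r_2$, and let $c,d$ be the last heads on $R_3,R_4$. Then $cd\notin E(G)$ by (R2). All rungs at the internal vertices of $R_2$, $R_3[\ell_3,c]$ and $R_4[\ell_4,d]$ lead to $a$, and only $a$ can be a left pole. So these paths and the left end lie in $S\cup\sC(a)$. In the same way the rest lies in $S\cup\sC(b)$. Hence $G\subseteq\cF$.
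\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Propositions~\ref{pro:E22} and~\ref{pro:frames} prove Theorem~\ref{thm:npp}. Together with Theorem~\ref{thm:MS}, this gives the necessity in Theorem~\ref{thm:main}. The sufficiency follows from Theorem~\ref{thm:MS} and Proposition~\ref{pro:free}. \qed

\section{Generating all graphs with no $K_{3,4}$ minor}\label{sec:all}

We need the following consequence of \cite[(2.4)]{RS}, which is also used in~\cite{Lo26}.

\begin{lemma}[\cite{RS}]\label{lem:RS}
If $v$ is a cubic vertex of a $3$-connected non-planar graph, then the graph contains a subdivision of $K_{3,3}$ in which $v$ is a branch vertex.
\end{lemma}

\begin{proposition}\label{pro:three}
Every $3$-connected non-planar graph $G$ with no $K_{3,4}$ minor arises by repeated inflations from an internally $4$-connected minor of $G$.
\end{proposition}

\begin{proof}
We use induction on $|E(G)|$. Suppose that $(G_1,G_2)$ is a $3$-separation with at least four edges on each side, and let $S$ be the set of common vertices. If $G_i$ is not flat, add a triangle on $S$ and a cap $v$ on $S$ to it, and apply Lemma~\ref{lem:RS}. The subdivision uses no edge of the triangle, so $G_i$ contains three $X$-sets rooted at $S$ and two $Y$-sets adjacent to them. This cannot happen on both sides, so we may assume that $G_2$ is flat.

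Among all $3$-separations in which $G_2$ is flat and has at least four edges, choose one with $|E(G_2)|$ maximum. The side $G_1$ is not flat, as $G$ is non-planar. By maximality, $S$ is independent in $G_1$ and each vertex of $S$ has at least two neighbors in $G_1$; otherwise an edge could be moved to $G_2$.

Let $G'$ be $G_1$ with a cap $v$ on $S$. It is a non-planar minor of $G$ with fewer edges, and $G$ is an inflation of it. It remains to check that $G'$ is $3$-connected. A cut of size at most two that avoids $v$ would be a cut of $G$. If $\{v,w\}$ is a cut, then each component of $G_1-w$ meets $S$, and some component meets $S$ in a single vertex $s$. That component contains a neighbor of $s$, so $\{s,w\}$ is a cut of $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The listed graphs have no $K_{3,4}$ minor by Theorem~\ref{thm:MS}, Proposition~\ref{pro:free} and Lemma~\ref{lem:cubic}(b). Clique sums of order at most two preserve this, because $K_{3,4}$ is $3$-connected. Conversely, a non-planar graph that is not $3$-connected is a subgraph of such a clique sum of two of its proper minors, and we use induction. For $3$-connected non-planar graphs, apply Proposition~\ref{pro:three} and Theorem~\ref{thm:main}.
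\end{proof}

\section{Applications}\label{sec:app}

\subsection{The $4$-connected case}
Let $\sC^\circ(i)$ be the crown without its caps. In our notation, the oloidal graphs of~\cite{Lo26} are the eight-vertex graph $K_S\cup\sP_1(ab)\cup\sC^\circ(c)$ and the following graphs, where $m,n\ge2$:
\begin{itemize}
\item $\sP_m(ab)\cup\sP_n(cd)$ with the edges $ab,cd$ and any of $ac,ad,bc,bd$;
\item $\sP_m(ab)\cup\sC^\circ(c)$ with the edges $ab,ad,cd$ and any of $ac,bc,bd$;
\item $\sC^\circ(a)\cup\sC^\circ(b)$ with the edges $ac,ad,bc,bd$ and possibly $ab$.
\end{itemize}
Without the optional edges, these are the graphs $\mathfrak D_{m-2,n-2}$, $\mathfrak E_{m-2}$ and $\mathfrak F$ of~\cite{Lo26}.

In these three families, every vertex outside $S$ has degree four and two non-adjacent neighbors. None of them contains $K_5$ as a subgraph, so the nine-vertex graph $\cA$ is not oloidal. It is clearly $4$-connected, and it is non-projective-planar because it contains $D_{17}$. In the notation of~\cite{Lo26} it is $\mathfrak D_{0,1}+\delta^2_1\delta^2_3$; the added edge is not considered in Case~2 of the proof of Theorem~4.9 there.

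\begin{proof}[Proof of Theorem~\ref{thm:four}]
Oloidal graphs are subgraphs of basic graphs, so Proposition~\ref{pro:free} gives the sufficiency.

Conversely, let $G$ be $4$-connected and non-projective-planar with no $K_{3,4}$ minor. It has no cubic vertex, so it has no $E_{22}$ minor by Lemma~\ref{lem:cut}. We follow the proof of Proposition~\ref{pro:frames}. Both ends are copies of $K_4$, no cap is used, and all edges of the spines and of the pieces $\sC^\circ$ are present.

Case~1 gives the first family. In Case~2 either $G\cong\cA$, or $abd$ is a triangle and $cd$ is an edge, because $R_3$ is a source. This gives the second family if $m\ge2$. If $m=1$, then $ac$ and $bc$ are edges for the same reason, and we get the eight-vertex graph. In Case~3 the vertex $d$ is both a head and a tail, which gives the second family after possibly exchanging $a$ and $b$. In Case~4 the same holds for $c$ and $d$, which gives the third family.
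\end{proof}

The other two applications in~\cite{Lo26} are unaffected. These are the proof of the conjecture of Kawarabayashi and Maharry~\cite{KM} and the theorem on hamiltonian-connectedness. Indeed, $\cA$ has a vertex of degree four and is easily seen to be hamiltonian-connected.

\subsection{Embeddings in the torus and the Klein bottle}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
Inflations and minors preserve embeddability. By Proposition~\ref{pro:three} and Theorems~\ref{thm:MS} and~\ref{thm:npp}, it suffices to show that $\cA$ and $\cA'$ embed in the Klein bottle but not in the torus, and that $K_6$, the patch graphs and all other basic graphs embed in both surfaces. For $K_6$ this is well known.

Each of $K_4$, $K_5$ and $K_{3,3}$ embeds in the projective plane with a face bounded by a Hamilton cycle. Joining two such faces by a tube, and using the symmetry of $K_4$, embeds $\cA$ and $\cA'$ in the Klein bottle. In the torus, all faces of $K_5$ or $K_{3,3}$ are discs. The disjoint $K_4$ would lie in one of them with all four vertices joined to the boundary, which is impossible since $K_4$ is not outerplanar.

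For the remaining graphs we use a simple observation. Suppose that a graph becomes plane when two edges $pq$ and $p'q'$ are withheld, with $p,p'$ on a common face and $q,q'$ on a common face. A handle between these faces, attached with either orientation, can carry both edges. So the graph embeds in both surfaces.

A patch graph arises from a plane graph bounded by a cycle $acbd$ by adding and contracting $ab$ and $cd$, so the observation applies. For the basic graphs we may work with $\cE_m^-$ and $\cF^-$, and we may omit edges between neighbors of a cap, since an inflation restores them. Draw the indicated $4$-cycle as the equator of a sphere, with one side in each hemisphere. Caps that are not mentioned go into triangular faces.
\begin{itemize}
\item $\cD_{m,n}$, cycle $acbd$. Withhold $ab$ and $cd$.
\item $\cE^-_m$, cycle $acbd$. Draw the cap $\tau$ on $xcd$ beside $xd$ in the face $xda$. Withhold $\tau c$ and $ab$.
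\item $\cM_m$, cycle $acbd$. Draw the caps $\tau,\tau'$ on $xab,xcd$ beside $xa,xc$ in the face $xac$. Withhold $\tau b$ and $\tau'd$.
\item $\cN_m$, cycle $acbd$. Draw the caps $t,t'$ on $acd,bcd$ beside $ac,bd$. Withhold $td$ and $ct'$.
\item $\cF^-$, cycle $abcd$ with $cd$ missing. Let $x,x'$ be the centers of the stars replacing $\sC(a),\sC(b)$. Draw the caps $\tau,\tau'$ on $xac,x'bd$ beside $xc,x'd$ in the face $xcx'd$. Withhold $\tau a$ and $\tau'b$.
\item $\cL$, cycle $abcd$. Draw the cap $\tau$ on $xbd$ in $\sV(\Pi)$ beside $xb$ in the face $xbc$. Withhold $\tau d$ and $ca$.
\item $\cU$, cycle $acbd$. Draw the cap $t$ beside $ad$. Withhold $tc$ and $dz_3$.
\end{itemize}
In each case the first ends of the two withheld edges share a face, and so do their second ends. Finally, $\cU'$ is a minor of $\cU$.
\end{proof}

\end{document}
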